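\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\kk}{\Bbbk}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\newtheorem{LEM}{Lemma}[section]
\newtheorem{THM}[LEM]{Theorem}
\theoremstyle{definition}
\newtheorem{REM}[LEM]{Remark}

\begin{document}

\title{Highest weight hearts via objects of maximal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the criteria of Bodzenta and Bondal which recognise a highest weight category from a dual pair of exceptional sequences. We show that the objects of the heart with a given irreducible top have bounded length. A longest one is projective, and the exact sequence which gives the bound also gives its standard filtration. The proof uses no universal extensions, no standardisation theorem and no tilting theory.
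\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a highest weight category, as defined by Cline, Parshall and Scott \cite{CPS}, projective objects are filtered by standard ones. When the category is given as the heart of a $t$-structure, there are often obvious candidates for the standard objects, while the projective ones are hidden. The main work in checking the axioms is then to produce the projective objects together with their filtrations.

The usual tool is the universal extension. Beilinson, Ginzburg and Soergel \cite[Theorem 3.2.1]{BGS} use it to build projective covers one weight at a time, assuming that $\Ext^2$ from standard to costandard objects vanishes. It also underlies the standardisation theorem of Dlab and Ringel \cite[Theorem 2]{DR} and the tilting bundles of Hille and Perling \cite{HP}.

In \cite{BB}, Bodzenta and Bondal characterised highest weight categories by means of dual pairs of exceptional sequences. They take the iterated universal extension of the sequence and show by induction that it is tilting, that it generates, and that the $t$-structure it defines is the glued one. The standardisation theorem then yields the highest weight structure.

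Cipriani and Woolf \cite{CW26} deduce from \cite{BB} a description of faithful highest weight hearts. Casals and Christ \cite[Appendix A.3]{CC} also characterise the highest weight hearts which come from full exceptional sequences. There too the projective objects arise as iterated maximal extensions of standard ones.

In this paper we prove the three general theorems of \cite{BB} by an argument in which projective objects do not have to be built at all. The central one is \cite[Theorems 1.1 and 3.1]{BB}.

\begin{THM}[Theorem \ref{thm_glued}]\label{intro_glued}
Let $(E_1,\ldots,E_n)$ be a full exceptional sequence in a triangulated category $\dD$. Write $(F_n,\ldots,F_1)$ for its left dual and $\aA$ for the heart glued along $(E_1,\ldots,E_n)$.
\begin{enumerate}
\item The following conditions are equivalent:
\begin{enumerate}
\item $\aA$ is highest weight for the order $1<\ldots<n$, the $E_i$ being its standard and the $F_i$ its costandard objects;
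\item $\Hom(E_i,E_j[l])=0=\Hom(F_i,F_j[l])$ for all $i,j$ and all $l<0$.
\end{enumerate}
\item If they hold and $\dD$ has a DG enhancement, then $\dD^b(\aA)\simeq\dD$.
\end{enumerate}
\end{THM}

Idempotent completeness of $\dD$, which is assumed in \cite[Theorem 3.1(2)]{BB}, plays no role in our proof. The other two results are \cite[Theorems 3.4 and 3.8]{BB}.

\begin{THM}[Theorem \ref{thm_restricted}]
Let $\dD$ carry a $t$-structure with heart $\aA$. Let $\cC\subset\dD$ be generated by an exceptional sequence $(E_1,\ldots,E_n)$ with left dual $(F_n,\ldots,F_1)$.
\begin{enumerate}
\item Suppose that all $E_i$ lie in $\dD^{\leq0}$ and all $F_i$ in $\dD^{\geq0}$. Then $(\cC\cap\dD^{\leq0},\cC\cap\dD^{\geq0})$ is the glued $t$-structure on $\cC$.
\item Suppose that all $E_i$ and $F_i$ lie in $\aA$. Then they are respectively the standard and the costandard objects of a highest weight structure on $\aA\cap\cC$.
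\end{enumerate}
\end{THM}

\begin{THM}[Theorem \ref{thm_bijection}]
For an abelian category $\aA$, passing to standard objects identifies highest weight structures on $\aA$, up to equivalence, with those full exceptional sequences in $\dD^b(\aA)$, up to equivalence, which lie in $\aA$ together with their left duals. The left dual consists of the costandard objects.
\end{THM}

Here is the idea of the proof of Theorem \ref{intro_glued}. Condition (b) says that the $E_i$ and $F_i$ lie in $\aA$. The irreducible objects of $\aA$ are then the images $L_i$ of the canonical maps $E_i\to F_i$. Decompose $X\in\aA$ with respect to the exceptional sequence and take cohomology. This filters $X$ by quotients of the objects $\Hom(X,F_s)^\vee\otimes E_s$. If $X$ has top $L_i$, its length therefore satisfies
\begin{equation}\label{eq_bound}
\ell(X)\leq\sum_{s=1}^n\,[F_s:L_i]\,\ell(E_s).
\end{equation}
So there is a longest object with top $L_i$. It is projective, because a non-split extension by an irreducible object would be longer and have the same top. Finally, when $X$ is projective, the same cohomology sequence shows that the factors of the filtration are the objects $\Hom(X,F_s)^\vee\otimes E_s$ themselves.

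Apart from the basic formalism of exceptional sequences \cite{B} and of $t$-structures and their gluing \cite{BBD}, we rely on one outside result. It is the existence of a realisation functor (Theorem \ref{thm_real}), and it is used only for the derived equivalence.

The ingredients have predecessors. The closest is the proof of \cite[Theorem 4.1]{CW24}. There Cipriani and Woolf obtain inequality \eqref{eq_bound} for the projective covers in a category assumed to have enough projectives, and they observe that equality gives a standard filtration. Our point is that the inequality can be proved for every object with top $L_i$ before projectives are known to exist, and that it then forces their existence. The estimate on morphisms out of an object with irreducible top appears in Gabber's construction of projective covers \cite[2.14]{Del}, and a choice of maximal length occurs within the inductive construction of \cite{CW22}.

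The descriptions of the aisles and of the irreducible objects, which we reprove, go back to \cite{BBD} and to Bezrukavnikov \cite{Bez}. Lemma \ref{lem_filtration} is the low degree part of a spectral sequence of Beilinson's type \cite{Bei}. Its second half is a form of the $\Ext^1$-criterion of Donkin and Ringel \cite{Don,Rin}. The derived equivalence follows by a standard comparison on generators, \emph{cf.} \cite[Corollary 3.3.2]{BGS}.

\vspace{0.3cm}
\noindent
\textbf{Notations.}
All categories are linear over an algebraically closed field $\kk$ (see Remark \ref{rem_field} for other fields). We put $\Hom^\bullet(X,Y)=\bigoplus_l\Hom(X,Y[l])$. Angle brackets denote the strictly full triangulated subcategory generated by the given objects. For an object $X$ of finite length, $\ell(X)$ is its length and $[X:L]$ is the multiplicity in $X$ of an irreducible object $L$.

\section{Preliminaries}

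We fix the definitions and decompose an object with respect to an exceptional sequence. From this decomposition we read off both the aisles of the glued $t$-structure and a filtration on every object of its heart.

\subsection{Highest weight categories}\label{ssec_hw}~\\

We follow the conventions of \cite[Section 2.1]{BB}. Let $\aA$ be a \emph{Deligne finite} abelian category. This means that the spaces $\Hom$ and $\Ext^1$ are finite dimensional, all objects have finite length, there are finitely many irreducible objects up to isomorphism, and there is a projective generator. Index the irreducible objects $L_\la$ by a poset $\Lambda$. Write $P_\la$ and $I_\la$ for their projective covers and injective hulls.

The pair $(\aA,\Lambda)$ is \emph{highest weight}, with \emph{standard objects} $\Delta_\la$, if for every $\la$
\begin{itemize}
\item[(st1)] $L_\la$ is a quotient of $\Delta_\la$ by a subobject filtered by objects $L_\mu$ with $\mu\prec\la$;
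\item[(st2)] $\Delta_\la$ is a quotient of $P_\la$ by a subobject filtered by objects $\Delta_\mu$ with $\mu\succ\la$.
\end{itemize}
The \emph{costandard objects} $\nabla_\la$ are the standard objects of $\aA^{\mathrm{op}}$. Thus $L_\la\subset\nabla_\la\subset I_\la$, and
\begin{itemize}
\item[(cost1)] $\nabla_\la/L_\la$ is filtered by objects $L_\mu$ with $\mu\prec\la$;
\item[(cost2)] $I_\la/\nabla_\la$ is filtered by objects $\nabla_\mu$ with $\mu\succ\la$.
\end{itemize}
In \cite{BB} the order is also required to be adapted. This is a condition on incomparable pairs, so it is void for the total orders which we produce. We never use it as a hypothesis.

The order determines $\Delta_\la$, as the largest quotient of $P_\la$ all of whose composition factors $L_\mu$ have $\mu\preceq\la$. Two highest weight structures on $\aA$ are \emph{equivalent} if their standard objects give the same set of isomorphism classes.

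Note that \emph{each of the families $\{L_\la\}$, $\{\Delta_\la\}$, $\{\nabla_\la\}$, $\{P_\la\}$ generates $\dD^b(\aA)$}. For the first one this holds because all objects have finite length. For the second and third it follows by ascending induction from (st1) and (cost1). For the last it follows by descending induction from (st2).

\subsection{Dual pairs of exceptional sequences}\label{ssec_dual}~\\

A sequence $(E_1,\ldots,E_n)$ in a triangulated category $\dD$ is \emph{exceptional} if the space $\Hom^\bullet(E_i,E_j)$ is zero for $i>j$, is $\kk$ for $i=j$, and is finite dimensional for $i<j$. The last condition is the one needed to define mutations. Put $\dD_s=\langle E_1,\ldots,E_s\rangle$ and $\dD_0=0$. The sequence is \emph{full} if $\dD_n=\dD$. In that case all spaces $\Hom^\bullet$ in $\dD$ are finite dimensional. Two sequences are \emph{equivalent} if they give the same set of isomorphism classes.

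Let $\mathbb{L}_EY$ be the cone of the evaluation map $\Hom^\bullet(E,Y)\otimes E\to Y$. The \emph{left dual} sequence $(F_n,\ldots,F_1)$ is given by $F_i=\mathbb{L}_{E_1}\cdots\mathbb{L}_{E_{i-1}}E_i$, see \cite{B}. It comes with morphisms $\theta_i\colon E_i\to F_i$ such that
\begin{itemize}
\item[(d1)] the cone of $\theta_i$ lies in $\dD_{i-1}$;
\item[(d2)] $\Hom^\bullet(E_i,F_j)=0$ for $i\neq j$, and $\theta_i$ is a basis of $\Hom^\bullet(E_i,F_i)$.
\end{itemize}
Indeed, (d1) holds by the octahedral axiom, and it implies (d2) for $i\geq j$. For $i<j$, the mutation $\mathbb{L}_{E_i}$ kills $\Hom^\bullet(E_i,-)$, and the subsequent mutations do not change this space.

These properties determine $F_i$, as the projection of $E_i$ to the right orthogonal of $\dD_{i-1}$. They imply that $\dD_s=\langle F_1,\ldots,F_s\rangle$ and that $\Hom^\bullet(F_i,F_j)\cong\Hom^\bullet(E_i,F_j)$ for $i\leq j$. Hence the situation is symmetric: in $\dD^{\mathrm{op}}$ the sequence $(F_1,\ldots,F_n)$ is exceptional, with left dual $(E_n,\ldots,E_1)$.

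\subsection{The glued $t$-structure}\label{ssec_glued}~\\

Assume that the sequence is full. The semi-orthogonal decompositions $\dD_s=\langle\dD_{s-1},E_s\rangle=\langle F_s,\dD_{s-1}\rangle$ give, for $Y\in\dD_s$, exact triangles
\[
j_s^*Y\otimes E_s\to Y\to i_s^*Y,\qquad\quad i_s^!Y\to Y\to j_s^*Y\otimes F_s.
\]
Here $i_s^*Y$ and $i_s^!Y$ lie in $\dD_{s-1}$, and $j_s^*Y=\Hom^\bullet(E_s,Y)$ is the image of $Y$ in $\dD_s/\dD_{s-1}\simeq\dD^b(\kk)$. The $t$-structure \emph{glued along} $(E_1,\ldots,E_n)$ is defined recursively by \cite[Th\'eor\`eme 1.4.10]{BBD}:
\begin{align*}
\dD_s^{\leq0}&=\{Y\in\dD_s\mid j_s^*Y\in\dD^b(\kk)^{\leq0},\ i_s^*Y\in\dD_{s-1}^{\leq0}\},\\
\dD_s^{\geq0}&=\{Y\in\dD_s\mid j_s^*Y\in\dD^b(\kk)^{\geq0},\ i_s^!Y\in\dD_{s-1}^{\geq0}\}.
\end{align*}
Passing to $\dD^{\mathrm{op}}$ and exchanging $E_s$ with $F_s$ exchanges the two triangles, hence also the two aisles. We refer to this as \emph{duality}.

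Given $X\in\dD$, put $X_n=X$ and $X_{s-1}=i_s^*X_s$. We obtain exact triangles
\begin{equation}\label{eq_tower}
M_s\to X_s\to X_{s-1}\qquad(1\leq s\leq n),\qquad X_0=0,
\end{equation}
in which $M_s=j_s^*X_s\otimes E_s$ is a finite sum of shifts of $E_s$. By (d2), the functor $\Hom^\bullet(-,F_s)$ kills $M_t$ for $t\neq s$. So $\Hom^\bullet(X,F_s)\cong\Hom^\bullet(M_s,F_s)$, and by (d2) again
\begin{equation}\label{eq_factors}
M_s\cong\bigoplus_{l\in\mathbb{Z}}\Hom(X,F_s[l])^\vee\otimes E_s[l].
\end{equation}

\begin{LEM}[\emph{cf.} {\cite{Bez}, \cite[Lemma 2.4]{BB}}]\label{lem_aisles}
For $X\in\dD$ the following are equivalent:
\begin{itemize}
\item[(i)] $X\in\dD^{\leq0}$;
\item[(ii)] $X$ is an iterated extension of objects $E_s[l]$ with $l\geq0$;
\item[(iii)] $\Hom(X,F_s[l])=0$ for all $s$ and all $l<0$.
\end{itemize}
Dually, $X\in\dD^{\geq0}$ if and only if $X$ is an iterated extension of objects $F_s[l]$ with $l\leq0$, if and only if $\Hom(E_s,X[l])=0$ for all $s$ and all $l<0$.
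\end{LEM}

\begin{proof}
By definition, (i) means that no $M_s$ has a summand $E_s[l]$ with $l<0$. Thus (i) implies (ii) by \eqref{eq_tower}, (ii) implies (iii) by (d2), and (iii) implies (i) by \eqref{eq_factors}.
\end{proof}

Let $\aA$ be the glued heart and $H^l\colon\dD\to\aA$ the cohomology functors. As for any heart, $\Ext^1_{\aA}(X,Y)=\Hom_{\dD}(X,Y[1])$ for $X,Y\in\aA$.

\begin{LEM}\label{lem_filtration}
Assume that all $E_s$ lie in $\aA$. Then every $X\in\aA$ has a filtration $X=K_0\supset K_1\supset\ldots\supset K_n=0$ with epimorphisms
\[
\Hom(X,F_s)^\vee\otimes E_s\twoheadrightarrow K_{s-1}/K_s\qquad(1\leq s\leq n).
\]
If $\Hom(X,F_t[1])=0$ for all $t$, these are isomorphisms.
\end{LEM}

\begin{proof}
Since $E_s\in\aA$, formula \eqref{eq_factors} gives $H^{-l}(M_s)\cong\Hom(X,F_s[l])^\vee\otimes E_s$. In particular $H^1(M_s)=0$, by Lemma \ref{lem_aisles}. So the cohomology sequence of \eqref{eq_tower} reads
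\[
H^{-1}(X_{s-1})\to\Hom(X,F_s)^\vee\otimes E_s\to H^0(X_s)\to H^0(X_{s-1})\to0.
\]
Let $K_s$ be the kernel of the composite epimorphism $X=H^0(X_n)\to H^0(X_s)$. Then $K_{s-1}/K_s$ is the kernel of $H^0(X_s)\to H^0(X_{s-1})$, which proves the first claim.

Under the additional hypothesis, $H^{-1}(M_t)=0$ for all $t$. As $X_{s-1}$ is an iterated extension of $M_1,\ldots,M_{s-1}$, we get $H^{-1}(X_{s-1})=0$, which proves the second claim.
\end{proof}

\subsection{Realisation functors}~\\

A triangulated category with a DG enhancement \cite{BK} is algebraic, so the following general fact applies to it.

\begin{THM}[{\cite[3.2]{KV}}, see also {\cite[Section 3]{CR}}]\label{thm_real}
Let $\aA$ be the heart of a bounded $t$-structure on an algebraic triangulated category $\dD$. Then the inclusion $\aA\subset\dD$ extends to an exact functor $\dD^b(\aA)\to\dD$.
\end{THM}

\section{Highest weight hearts via objects of maximal length}

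We first treat the glued heart. The statements on restricted $t$-structures and on highest weight structures on a given abelian category are then short consequences.

\subsection{The criterion for the glued heart}~\\

\begin{THM}\label{thm_glued}
Let $(E_1,\ldots,E_n)$ be a full exceptional sequence in a triangulated category $\dD$. Write $(F_n,\ldots,F_1)$ for its left dual and $\aA$ for the heart glued along $(E_1,\ldots,E_n)$.
\begin{enumerate}
\item The following conditions are equivalent:
\begin{enumerate}
\item $\aA$ is highest weight for the order $1<\ldots<n$, with $\Delta_i=E_i$ and $\nabla_i=F_i$;
\item $\Hom(E_i,E_j[l])=0=\Hom(F_i,F_j[l])$ for all $i,j$ and all $l<0$.
\end{enumerate}
\item If they hold and $\dD$ has a DG enhancement, then the inclusion $\aA\subset\dD$ extends to an exact equivalence $\dD^b(\aA)\simeq\dD$.
\end{enumerate}
\end{THM}

\begin{proof}
By Lemma \ref{lem_aisles} we always have $E_i\in\dD^{\leq0}$ and $F_i\in\dD^{\geq0}$, and (b) holds exactly when all $E_i$ and $F_i$ lie in $\aA$. In particular (a) implies (b). From now on we assume (b).

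\smallskip
\emph{Irreducible objects.} Let $L_i\neq0$ be the image in $\aA$ of $\theta_i\colon E_i\to F_i$, and let $q\colon L_i\to X$ be an epimorphism with $X\neq0$. By Lemma \ref{lem_filtration} there is a non-zero map $f\colon X\to F_j$ for some $j$. The composite $E_i\to L_i\to X\to F_j$ is non-zero, so by (d2) we have $j=i$ and the composite is a non-zero multiple of $\theta_i$. Then $fq$ is the same multiple of the inclusion $L_i\subset F_i$, and $q$ is an isomorphism. Hence $L_i$ is irreducible. Since $\Hom(L_i,L_j)$ embeds into $\Hom(E_i,F_j)$, it has dimension $\delta_{ij}$.

Let $\aA_s\subset\aA$ be the Serre subcategory of objects of finite length with composition factors among $L_1,\ldots,L_s$. We claim that all objects of $\dD_s$ have cohomology in $\aA_s$. This is trivial for $s=0$. If it holds for $s-1$, then (d1) gives
\begin{equation}\label{eq_ker}
\ker\theta_s\in\aA_{s-1},\qquad\operatorname{coker}\theta_s\in\aA_{s-1}.
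\end{equation}
So the generators $E_1,\ldots,E_s$ of $\dD_s$ lie in $\aA_s$, and the claim for $s$ follows from the long exact cohomology sequence.

Thus $\aA=\aA_n$: every object has finite length, and the $L_i$ are all the irreducible objects. Moreover, \eqref{eq_ker} is (st1) for $E_s$ and (cost1) for $F_s$.

\smallskip
\emph{Projective objects.} Say that $X\in\aA$ \emph{has top $L_i$} if $\dim\Hom(X,L_j)=\delta_{ij}$ for all $j$. For example, $L_i$ has top $L_i$. For any such $X$, applying the left exact functor $\Hom(X,-)$ to a composition series of $F_s$ gives
\begin{equation}\label{eq_hom}
\dim\Hom(X,F_s)\leq[F_s:L_i],
\end{equation}
with equality if $X$ is projective. By Lemma \ref{lem_filtration}, it follows that
\[
\ell(X)\leq\sum_s\,[F_s:L_i]\,\ell(E_s).
\]
We may therefore choose an object $P_i$ of maximal length among those with top $L_i$.

Suppose that $0\to L\to Y\to P_i\to0$ is a non-split extension with $L$ irreducible. Every map $Y\to L_j$ vanishes on $L$, since otherwise it would restrict to an isomorphism $L\to L_j$ and split the extension. So $Y$ has top $L_i$ and is longer than $P_i$, a contradiction. Hence $\Ext^1_{\aA}(P_i,-)$ vanishes on irreducible objects, and therefore on all of $\aA$.

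Being projective with top $L_i$, the object $P_i$ is the projective cover of $L_i$. Thus $\bigoplus_iP_i$ is a projective generator, and $\aA$ is Deligne finite.

\smallskip
\emph{Standard filtrations.} As $P_i$ is projective and $F_t\in\aA$, we have $\Hom(P_i,F_t[1])=0$ for all $t$. By Lemma \ref{lem_filtration} and the equality in \eqref{eq_hom}, there is a filtration $P_i=K_0\supset\ldots\supset K_n=0$ with
\begin{equation}\label{eq_bgg}
K_{s-1}/K_s\cong E_s^{\oplus[F_s:L_i]}.
\end{equation}
By \eqref{eq_ker}, the exponent is $0$ for $s<i$ and $1$ for $s=i$. So $P_i/K_i\cong E_i$, and $K_i$ is filtered by objects $E_s$ with $s>i$. This is (st2). Duality preserves condition (b) and the objects $L_i$, so it gives (cost2) for the $F_i$. This proves (1).

\smallskip
\emph{The derived equivalence.} The $t$-structure is bounded, because its heart contains the generators $E_i$ of $\dD$. Let $R\colon\dD^b(\aA)\to\dD$ be given by Theorem \ref{thm_real}, and consider the maps
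\[
R\colon\Hom_{\dD^b(\aA)}(P_i,F_j[l])\to\Hom_{\dD}(P_i,F_j[l]).
\]
For $l=0$ they are bijective, since $\aA$ is a full subcategory on both sides. For $l\neq0$ the source vanishes because $P_i$ is projective, and the target vanishes by \eqref{eq_bgg} and (d2). Each of the families $\{P_i\}$ and $\{F_j\}$ generates $\dD^b(\aA)$, see Section \ref{ssec_hw}. So $R$ is fully faithful by the five lemma. Its essential image is then a triangulated subcategory containing all $E_i$, hence it is $\dD$.
\end{proof}

\begin{REM}
Formula \eqref{eq_bgg} is BGG reciprocity, \emph{cf.} \cite[Theorem 3.11]{CPS}. It also shows that the bound \eqref{eq_bound} is attained.
\end{REM}

\subsection{Restriction of a $t$-structure}~\\

Now the $t$-structure on $\dD$ is given in advance, and the sequence need not be full.

\begin{THM}\label{thm_restricted}
Let $\dD$ carry a $t$-structure $(\dD^{\leq0},\dD^{\geq0})$ with heart $\aA$. Let $(E_1,\ldots,E_n)$ be an exceptional sequence with left dual $(F_n,\ldots,F_1)$, and put $\cC=\langle E_1,\ldots,E_n\rangle$.
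\begin{enumerate}
\item Suppose that all $E_i$ lie in $\dD^{\leq0}$ and all $F_i$ in $\dD^{\geq0}$. Then $(\cC\cap\dD^{\leq0},\cC\cap\dD^{\geq0})$ is the $t$-structure on $\cC$ glued along $(E_1,\ldots,E_n)$. In particular, the glued heart is $\aA\cap\cC$.
\item Suppose that all $E_i$ and $F_i$ lie in $\aA$. Then $\aA\cap\cC$ is highest weight for the order $1<\ldots<n$, with $\Delta_i=E_i$ and $\nabla_i=F_i$.
\end{enumerate}
\end{THM}

\begin{proof}
Let $(\cC^{\leq0},\cC^{\geq0})$ be the glued $t$-structure, and apply Lemma \ref{lem_aisles} to $\cC$. Since $E_s\in\dD^{\leq0}$, description (ii) gives $\cC^{\leq0}\subset\cC\cap\dD^{\leq0}$. Since $F_s\in\dD^{\geq0}$, description (iii) gives the reverse inclusion. Dually, $\cC^{\geq0}=\cC\cap\dD^{\geq0}$. This proves (1).

There are no morphisms of negative degree between objects of $\aA$. So (2) follows from (1) and Theorem \ref{thm_glued}(1).
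\end{proof}

\subsection{Highest weight structures on an abelian category}~\\

One direction of the last theorem is classical, \emph{cf.} \cite[Proposition 5.7]{Kra} and \cite[Lemma 2.2]{BB}. We include its proof for completeness.

\begin{THM}\label{thm_bijection}
Let $\aA$ be an abelian category. Passing to standard objects gives a bijection between
\begin{itemize}
\item equivalence classes of highest weight structures on $\aA$, and
\item equivalence classes of full exceptional sequences in $\dD^b(\aA)$ which lie in $\aA$ together with their left duals.
\end{itemize}
The left dual sequence consists of the costandard objects.
\end{THM}

\begin{proof}
Given such a sequence, apply Theorem \ref{thm_restricted}(2) to the standard $t$-structure on $\dD^b(\aA)$. It shows that the sequence and its left dual consist of the standard and the costandard objects of a highest weight structure on $\aA$.

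Conversely, let $(\aA,\Lambda)$ be highest weight, and number the elements of $\Lambda$ by $1,\ldots,n$ compatibly with the order. If all composition factors of $M\in\aA$ are among $L_1,\ldots,L_i$, then
\[
\Hom^\bullet(\Delta_i,M)\cong\Hom^\bullet(P_i,M)\cong\kk^{[M:L_i]}.
\]
This follows from (st2) by descending induction on $i$, since the same formula for $j>i$ gives $\Hom^\bullet(\Delta_j,M)=0$. Both $\{P_i\}$ and $\{\Delta_i\}$ generate $\dD^b(\aA)$. In particular, all spaces $\Hom^\bullet$ in $\dD^b(\aA)$ are finite dimensional. Taking $M=\Delta_j$ with $j\leq i$ and using (st1), we see that $(\Delta_1,\ldots,\Delta_n)$ is a full exceptional sequence.

Let $(F_n,\ldots,F_1)$ be its left dual. For $l\neq0$, (st2) and (d2) give
\[
\Hom(P_i,H^l(F_j))\cong\Hom(P_i,F_j[l])=0\quad\text{for all }i,j.
\]
Hence all $F_j$ lie in $\aA$.

On either side, an equivalence class is determined by a set of isomorphism classes of objects of $\aA$, and both constructions preserve this set. So they are mutually inverse.
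\end{proof}

\begin{REM}\label{rem_field}
The proofs of Theorems \ref{thm_glued} and \ref{thm_restricted} are valid over any field. As in \cite[Remark 3.9]{BB}, one may also allow $\Gamma_i=\End(E_i)$ to be a division algebra of finite dimension $d_i$, and then all three theorems hold over any field. The changes are as follows. Tensor products with $E_s$ and $F_s$ are taken over $\Gamma_s\cong\End(F_s)$. A non-zero map $E_i\to F_i$ is $\theta_i$ followed by an automorphism of $F_i$, and $\End(L_i)\cong\Gamma_i$. An object $X$ has top $L_i$ if $\dim\Hom(X,L_j)=d_i\delta_{ij}$. The right hand side of \eqref{eq_hom} is multiplied by $d_i$, so the multiplicities in \eqref{eq_bound} and \eqref{eq_bgg} become $[F_s:L_i]\,d_i/d_s$. In the last proof, $\kk^{[M:L_i]}$ becomes $\End(L_i)^{[M:L_i]}$.
\end{REM}

\end{document}
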